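\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\as}{\alpha_*}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\title{Tight Bounds for Euclidean $k$-Means with $\alpha$-Center Proximity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is $\alpha$-center proximal if every point is more than $\alpha$ times closer to the mean of its cluster than to any other mean. Deshpande, Louis and Singh showed that the cheapest such $k$-means clustering with clusters of size at least $\omega n/k$ can be found in time $2^{\mathrm{poly}(k/(\omega(\alpha-1)))}nd$.

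For $1<\alpha\le2$, we give an algorithm with running time $(k/\omega)^{O(k/(\alpha-1))}nd$. It lists all such clusterings, and it extends to outliers. The exponent is optimal up to a constant factor: unconditionally for listing, and under the Exponential Time Hypothesis for finding one optimal clustering. We also determine exactly when the balance requirement can be dropped. For every fixed $\alpha>\sqrt{1+\sqrt2}\approx1.554$, the problem without it can be solved in time $k^{O(k)}nd$. For every fixed $1<\alpha\le\sqrt{1+\sqrt2}$, it is W[1]-hard with parameter $k$.
\end{abstract}

\section{Introduction}

Given $n$ points $X$ in $\R^d$ and an integer $k\ge2$, the $k$-means problem asks for a partition of $X$ into nonempty clusters $C_1,\dots,C_k$ that minimizes $\sum_j\sum_{x\in C_j}\norm{x-\mu_j}^2$, where $\mu_j$ is the mean of $C_j$. The problem is NP-hard already for $k=2$ \cite{ADHP}. A common response is to assume that the optimal clustering is stable, but no efficient test for this assumption is known. Deshpande, Louis and Singh \cite{DLS} proposed to make stability a constraint, and to minimize the cost over clusterings with the following property, which goes back to \cite{ABS}.

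\begin{definition}[$\alpha$-Center Proximity]
Let $\alpha>1$ and $0<\omega\le1$. A clustering $C_1,\dots,C_k$ with means $\mu_1,\dots,\mu_k$ is \emph{$\alpha$-center proximal} if $\norm{x-\mu_j}>\alpha\norm{x-\mu_i}$ whenever $x\in C_i$ and $j\ne i$. It is \emph{$\omega$-balanced} if $|C_j|\ge\omega n/k$ for all $j$.
\end{definition}

The choice $\omega=k/n$ places no restriction on the sizes. The same paper introduced a version with outliers.

\begin{definition}[$\alpha$-Center Proximity with Outliers]
A partition $C_1,\dots,C_k,Z$ of $X$ is \emph{$\alpha$-center proximal with $z$ outliers} if $|Z|=z$, the clustering $C_1,\dots,C_k$ of $X\setminus Z$ is $\alpha$-center proximal, and $\norm{y-\mu_j}>\alpha\norm{x-\mu_i}$ for all $i,j\in[k]$, $x\in C_i$ and $y\in Z$. The points of $Z$ do not contribute to the cost.
\end{definition}

The main theorem of \cite{DLS} finds an optimal $\omega$-balanced $\alpha$-center proximal clustering by trying all partitions of a random sample. For $\alpha\le2$, the sample size used there gives running time
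\[
\exp\left(O\left(\frac{k^2\log^2k}{\omega(\alpha-1)^4}\right)\right)nd .
\]
We know of no later improvement. This leaves two questions: what is the right dependence on $k$, $\omega$ and $\alpha$, and is balance needed at all?

\subsection{Our results}

Our main result makes the exponent linear in $k/(\alpha-1)$ and moves $\omega$ from the exponent to the base.

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and $\e=\min\{\alpha-1,1\}$. Any $n$ points in $\R^d$ have at most $(k/\omega)^{O(k/\e)}$ clusterings into $k$ clusters that are $\omega$-balanced and $\alpha$-center proximal. There is an algorithm with running time
\[
(k/\omega)^{O(k/\e)}\,nd
\]
that, with probability at least $0.99$, lists all of them and hence finds one of least cost.
\end{theorem}

\begin{theorem}\label{thm:out}
For any given $z$, the same bounds hold for $\omega$-balanced clusterings that are $\alpha$-center proximal with $z$ outliers.
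\end{theorem}

With no balance requirement, Theorem~\ref{thm:main} gives time $n^{O(k/\e)}d$. Linear time becomes possible once $\alpha$ exceeds
\[
\as=\sqrt{1+\sqrt2},\qquad\text{the positive solution of }\alpha^2-\alpha^{-2}=2 .
\]

\begin{theorem}\label{thm:unbal}
Let $\alpha>\as$ and $\delta=(\min\{\alpha,2\}-\as)/3$. Any $n$ points in $\R^d$ have at most $(k/\delta)^{O(k/\delta^2)}$ clusterings into $k$ clusters that are $\alpha$-center proximal. With probability at least $0.99$, all of them can be listed in time $(k/\delta)^{O(k/\delta^2)}nd$.
\end{theorem}

The next two theorems show that the threshold $\as$ is exact and that the exponent in Theorem~\ref{thm:main} is optimal at both ends of the range of $\omega$. Throughout, ETH is the Exponential Time Hypothesis for randomized algorithms.

\begin{theorem}\label{thm:clique}
Let $1<\alpha\le\as$ and $k\ge2$, with $k\ge3$ if $\alpha>\sqrt2$. Consider the problem of finding an optimal $\alpha$-center proximal $k$-means clustering, with no balance requirement, in dimension $d=O(n^2)$.
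\begin{enumerate}
\item[(i)] For every fixed $\alpha$, it is W[1]-hard with parameter $k$.
\item[(ii)] Under ETH there is an absolute constant $c>0$ such that, for every fixed $k$ and $\alpha$ with $k/(\alpha-1)\ge1/c$, it cannot be solved in time $O(n^{ck/(\alpha-1)})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equal}
Under ETH, no algorithm decides in time $k^{o(k/(\alpha-1))}(nd)^{O(1)}$ whether a $1$-balanced $\alpha$-center proximal clustering exists. This remains true if we fix either $k\ge4$ or $\alpha\in(1,1.004]$.
\end{theorem}

The bound on the number of clusterings is tight for every $\omega$, with no complexity assumption.

\begin{proposition}\label{prop:count}
For all $k,\alpha$ as in Theorem~\ref{thm:clique} and all $0<\omega\le1$, some instance has $(k/\omega)^{\Omega(k/(\alpha-1))}$ clusterings that are $\omega$-balanced and $\alpha$-center proximal.
\end{proposition}

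\begin{remark}
Theorem 1.8 of \cite{DLS} states a running time of $2^{\mathrm{poly}(k\gamma/(\alpha-1))}nd$ without balance, where $\gamma$ bounds the ratio of the largest to the smallest distance between means. For $k=2$ one has $\gamma=1$. By Lemma~\ref{lem:clique}, that statement would give a randomized fixed-parameter algorithm for Clique, contrary to ETH. The gap appears to be in the proof of their Claim 3.14, which bounds $|C_l|$ by $|C_j|$ for $l<j$ although the clusters are sorted by decreasing size. This does not affect their main theorem.
\end{remark}

\subsection{Related Work}

\paragraph{Perturbation Resilience}
Awasthi, Blum and Sheffet \cite{ABS} derived center proximity from perturbation resilience and solved $3$-resilient instances in polynomial time. Balcan and Liang \cite{BL} lowered the constant to $1+\sqrt2$, and Angelidakis, Makarychev and Makarychev \cite{AMM} lowered it to $2$. In fixed dimension, Friggstad, Khodamoradi and Salavatipour \cite{FKS} handle every constant above $1$ for discrete $k$-means, and Agarwal et al.\ \cite{ACMTW} obtain near-linear time from $2+\sqrt3$ on. These results assume that the unconstrained optimum is stable. Our algorithms make no such assumption and work in any dimension.

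\paragraph{Sampling Based Methods}
Estimating a mean from a small sample is the idea of Inaba, Katoh and Imai \cite{IKI}. It underlies the approximation schemes of \cite{KSS,DX,BJK}, the last of which runs in time $2^{\tilde O(k/\e)}nd$. In Section~\ref{sec:unbal} we follow \cite{KSS,DX} in finding the clusters in decreasing order of size. Dutta, Vijayaraghavan and Wang \cite{DVW} solve additively stable instances by enumerating perceptron updates. We also guess such updates. What is new is combining them with Lloyd steps, so that the total number of updates per cluster is linear in the inverse margin.

\paragraph{Lower Bounds}
NP-hardness of approximating the center proximal problem was shown in \cite{DLS}. That paper also adapts the simplex example of \cite{BJK} to obtain $2^{\tilde\Omega(k/(\alpha-1))}$ solutions for $\omega=1$, and Proposition~\ref{prop:count} extends this example. Karthik and Minzer \cite{KM}, building on Cohen-Addad et al.\ \cite{CKSS}, conditionally rule out time $2^{(k/\e)^{1-\beta}}\mathrm{poly}(n,d)$ for $(1+\e)$-approximating unconstrained $k$-means, for every $\beta>0$, when $k$ is sufficiently larger than $1/\e$. That is a different problem from ours. Our reductions use an incidence embedding similar to that of Aman, Karthik and Punna \cite{AKP}, and the standard device of grouping the vertices of a $3$-coloring instance \cite{LMS}.

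\subsection{Notation}
We write $\norm\cdot$ for the Euclidean norm and $[k]=\{1,\dots,k\}$. Points of $X$ may repeat. Running times count operations on real numbers, including square roots, rounded logarithms and random draws, at unit cost. Implied constants are absolute unless a subscript says otherwise. We set $v/\norm v=0$ when $v=0$. A random trial is abandoned if one of its steps is undefined.

\section{Geometric Properties of Center Proximal Clusterings}\label{sec:geom}

We treat the outliers as a cluster $C_0$ whose center is at the same distance $\tau\in(0,\infty]$ from every point. For a tuple $c=(c_1,\dots,c_k)$ of points, put
\[
r_0(x,c)=\tau,\qquad r_j(x,c)=\norm{x-c_j}\quad(j\in[k]).
\]
Let $V_0(c),\dots,V_k(c)$ be the partition of $X$ that assigns $x$ to the first index minimizing $r_j(x,c)$.

\begin{definition}
Let $0<\e\le1$. Let $C_0,\dots,C_k$ be a partition of $X$ in which $C_1,\dots,C_k$ are nonempty with distinct means $\mu=(\mu_1,\dots,\mu_k)$, and $C_0=\emptyset$ if $\tau=\infty$. It has \emph{margin $(\e,\tau)$} if
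\[
r_l(x,\mu)\ge(1+\e)\,r_i(x,\mu)\qquad\text{for all distinct }i,l\in\{0,\dots,k\}\text{ and }x\in C_i .
\]
We put $D_0=0$ and $D_j=\min\{\tau,\min_{l\in[k]\setminus\{j\}}\norm{\mu_j-\mu_l}\}$ for $j\in[k]$. A tuple $c$ is \emph{close} if $\norm{c_j-\mu_j}\le D_j/20$ for all $j\in[k]$.
\end{definition}

Fix such a partition.

\begin{proposition}\label{prop:geom}
\begin{enumerate}
\item[(a)] If $x\in C_i$ and $l\ne i$, then $r_l(x,\mu)\ge\max\{D_i,D_l\}/2$.
\item[(b)] For $j\in[k]$, the mean of $s$ independent uniform points of $C_j$ is within $D_j\sqrt{2/(\e s)}$ of $\mu_j$ with probability at least $1/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $i,l\ge1$, then $\norm{\mu_i-\mu_l}\le r_i(x,\mu)+r_l(x,\mu)\le2r_l(x,\mu)$. Otherwise $r_l(x,\mu)\ge\tau$.

(b) Let $\sigma^2$ be the average of $\norm{x-\mu_j}^2$ over $C_j$. Squaring the margin inequality and averaging over $C_j$ gives $\sigma^2\le\tau^2$ and $(1+\e)^2\sigma^2\le\sigma^2+\norm{\mu_j-\mu_l}^2$ for $l\in[k]\setminus\{j\}$. Hence $\sigma^2\le D_j^2/\e$. The expected squared error of the sample mean is $\sigma^2/s$, and Markov's inequality applies.
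\end{proof}

Fix a close tuple $b$. The \emph{scale} $\rho(x)$ of a point is the second smallest of $r_0(x,b),\dots,r_k(x,b)$.

\begin{lemma}\label{lem:scale}
Let $c$ be close, let $x\in C_i\cap V_l(c)$, and put $\rho^*=\min_{h\ne i}r_h(x,\mu)$. Then
\[
0<0.9\rho^*\le\rho(x)\le1.1\rho^*\qquad\text{and}\qquad r_l(x,c)\le r_i(x,c)\le2\rho(x).
\]
If $l\neq i$, then also $D_i,D_l\le3\rho(x)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:geom}(a), $\rho^*>0$, and for $h\ne i$ the value $r_h(x,c)$ lies between $0.9\,r_h(x,\mu)$ and $1.1\,r_h(x,\mu)$. Moreover $r_i(x,c)\le\rho^*+D_i/20\le1.1\rho^*$. The same bounds hold for $b$. So at most one of the values $r_h(x,b)$ is below $0.9\rho^*$, and at least two are at most $1.1\rho^*$. The displayed inequalities follow. If $l\ne i$, then
\[
\max\{D_i,D_l\}\le2r_l(x,\mu)\le2r_l(x,c)/0.9\le2.2\rho^*/0.9\le3\rho(x).\qedhere
\]
\end{proof}

\subsection{From Approximate Means to Exact Clusters}

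For a tuple $c$, write $e_j=\mu_j-c_j$. Call $j\in[k]$ \emph{settled} if $\norm{e_j}\le\e D_j/200$. Once every index is settled, the partition is recovered exactly. Reaching this accuracy through Proposition~\ref{prop:geom}(b) would take order $\e^{-3}$ samples per cluster, and this number would appear in the exponent of the running time.

We instead reduce the error one scale at a time. Suppose that the errors are nearly orthogonal to the directions of most data points. Then most points of large scale are classified correctly, so their contribution to each mean is known. Only points of small scale remain uncertain, and their contributions form a geometric series over the scales.

Fix $\omega\in(0,1]$ with $|C_j|\ge\omega n/k$ for all $j\in[k]$. For $R>0$, define
\[
\kappa=\frac\e{600},\qquad\theta=\frac\omega{16k^2},\qquad\eta=\kappa R,\qquad w_R(x)=\min\left\{\frac{\rho(x)}R,\frac R{\rho(x)}\right\}.
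\]
Let $\pi_R$ be the probability distribution on $X$ proportional to $w_R$. For $j\in[k]$, put
\[
u_j(x)=\frac{x-c_j}{\norm{x-c_j}},\qquad y_j(x)=\frac{|\ip{u_j(x),e_j}|}\eta,\qquad G_j=\sum_{x\in V_j(c),\ \rho(x)>R}(x-c_j).
\]
Let $y(x)$ be the maximum of $y_j(x)$ over the unsettled $j$, or $0$ if there are none.

\begin{definition}\label{def:stable}
A close tuple $c$ is \emph{$R$-accurate} if $\norm{e_j}^2\le\e R^2/8$ for every unsettled $j$. It is \emph{$R$-stable} if every unsettled $j$ satisfies
\begin{enumerate}
\item[(S1)] $\pi_R\{x:y_j(x)\ge\ell\}\le\theta^\ell$ for all integers $\ell\ge1$, and
\item[(S2)] $\ip{G_j,e_j}\le\eta\norm{G_j}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wrong}
Let $c$ be $R$-accurate. If $x\in C_i\cap V_l(c)$ with $l\ne i$ and $\rho(x)>R$, then $y(x)\ge\rho(x)/R$. In particular, if every index is settled, then $V_j(c)=C_j$ for $0\le j\le k$.
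\end{lemma}
\begin{proof}
Write $\rho=\rho(x)$. We have $1-(1+\e)^{-2}\ge3\e/4$, $r_l(x,\mu)\ge\rho/1.1$ and $r_l(x,c)\le r_i(x,c)$. Therefore
\[
\frac{\e\rho^2}2\le r_l(x,\mu)^2-r_i(x,\mu)^2\le\sum_{j\in\{i,l\}}\left|r_j(x,\mu)^2-r_j(x,c)^2\right| .
\]
A term with $j=0$ vanishes. Any other term is at most $2|\ip{x-c_j,e_j}|+\norm{e_j}^2$, where $\norm{x-c_j}\le2\rho$ by Lemma~\ref{lem:scale}. If $j$ is settled, then $\norm{e_j}\le3\e\rho/200$ and the term is at most $\e\rho^2/8$. If not, it is at most $4\rho\eta\,y(x)+\e\rho^2/8$. Hence $\e\rho^2/4\le8\rho\eta\,y(x)$, which gives $y(x)\ge\rho/R$.

If every index is settled, then $y\equiv0$ and $c$ is $R$-accurate for every $R$. Take $R<\min_x\rho(x)$.
\end{proof}

The main estimate bounds the error of a stable tuple in terms of
\[
m_j(R)=\frac1{|C_j|}\sum_{x\in C_j}w_R(x)+\frac1n\sum_{x\in X}w_R(x)\le2 .
\]
For each $x$, the sum of $w_R(x)$ over all powers of two is at most $4$. Thus
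\begin{equation}\label{eq:sum}
\sum_{t\in\mathbb Z}m_j(2^t)\le8 .
\end{equation}

\begin{proposition}\label{prop:key}
If $c$ is $R$-accurate and $R$-stable, then every unsettled $j$ satisfies
\[
\norm{e_j}^2\le(\kappa R)^2\left(1+\frac{8\,m_j(R)}\kappa\right).
\]
In particular, $c$ is $(R/2)$-accurate.
\end{proposition}
\begin{proof}
Let $B$ consist of the points of $C_j$ with $\rho(x)\le R$ and the points of the symmetric difference $C_j\triangle V_j(c)$ with $\rho(x)>R$. Since $\mu_j$ is the mean of $C_j$,
\[
e_j=\frac1{|C_j|}\sum_{x\in C_j}(x-c_j)=\frac{G_j}{|C_j|}+v,\qquad v=\frac1{|C_j|}\sum_{x\in B}\pm(x-c_j),
\]
for suitable signs. Condition (S2) says that $\ip{e_j-v,e_j}\le\eta\norm{e_j-v}$. Lemma~\ref{lem:scale} gives $\norm{x-c_j}\le2\rho(x)$ on $B$. Hence
\begin{equation}\label{eq:key}
\norm{e_j}^2\le\eta\norm{e_j}+\eta\norm v+\ip{v,e_j}\le\eta\norm{e_j}+\frac{2\eta}{|C_j|}\sum_{x\in B}\rho(x)(1+y(x)).
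\end{equation}
Consider $x\in B$. If $\rho(x)\le R$, then $x\in C_j$ and $\rho(x)=Rw_R(x)$. Otherwise $x$ is misclassified, so Lemma~\ref{lem:wrong} gives $y(x)>1$ and
\[
\rho(x)=Rw_R(x)\,(\rho(x)/R)^2\le Rw_R(x)\,y(x)^2 .
\]
Splitting $B$ according to whether $y(x)<1$, we get
\[
\sum_{x\in B}\rho(x)(1+y(x))\le2R\sum_{x\in C_j}w_R(x)+2R\sum_{x:\,y(x)\ge1}w_R(x)\,y(x)^3 .
\]
Let $M=\sum_{x\in X}w_R(x)$. By (S1) for all unsettled indices, the last sum is at most
\[
kM\sum_{\ell\ge1}(\ell+1)^3\theta^\ell\le kM\sum_{\ell\ge1}(8\theta)^\ell\le16k\theta M=\frac{\omega M}k\le\frac{|C_j|M}n .
\]
So \eqref{eq:key} yields $\norm{e_j}^2\le\eta\norm{e_j}+4\eta R\,m_j(R)$. Since $\eta\norm{e_j}\le(\eta^2+\norm{e_j}^2)/2$, we obtain $\norm{e_j}^2\le\eta^2+8\eta R\,m_j(R)$, as claimed. This is at most $(\kappa^2+16\kappa)R^2\le\e R^2/32$.
\end{proof}

Section~\ref{sec:bal} turns this estimate into the following sampler.

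\begin{proposition}\label{prop:sampling}
Given $X,k,\omega,\e,\tau$, Algorithm~\ref{alg:main} runs in time $O(k^2nd/\e)$. It outputs each partition that has margin $(\e,\tau)$ and $|C_1|,\dots,|C_k|\ge\omega n/k$ with probability at least $(\omega/k)^{O(k/\e)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $\alpha$-center proximal clustering has margin $(\e,\infty)$. So each $\omega$-balanced one is output with probability at least $p=(\omega/k)^{O(k/\e)}$. These events are disjoint, and therefore there are at most $1/p$ such clusterings. By a union bound, $\lceil p^{-1}\ln(100/p)\rceil$ independent runs find all of them with probability at least $0.99$. For each output we compute the means and the cost, and test balance and $\alpha$-center proximity, in time $O(knd)$.
\end{proof}

\subsection{Center Proximity with Outliers}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
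Fix a target partition, put $C_0=Z$, and let $r=\max_{i\in[k]}\max_{x\in C_i}\norm{x-\mu_i}$. Put $\e'=\e/7$, so that $(1+\e')^3\le\alpha$. If $r>0$, the target has margin $(\e',\tau)$ for every
\[
\tau\in[(1+\e')r,\ (1+\e')^2r].
\]
It remains to guess such a $\tau$.

Let each $b'_j$ be the mean of eight independent uniform points of $X$. With probability at least $(\omega/k)^8$ they all lie in $C_j$. Given this, $\norm{b_j'-\mu_j}\le r/2$ with probability at least $1/2$, by Markov's inequality. Suppose that this bound holds for all $j$. The $(n-z)$-th smallest value of $\min_j\norm{x-\mu_j}$ over $X$ is $r$. Hence the $(n-z)$-th smallest value $\tilde r$ of $\min_j\norm{x-b_j'}$ lies in $[r/2,3r/2]$.

If $\tilde r=0$, then $r=0$ and $C_j$ consists of the copies of $b'_j$, so we output this partition. Otherwise one of the $O(1/\e)$ numbers $(1+\e')^t\,\tilde r/2\le8\tilde r$, with $t=0,1,\dots$, is a valid $\tau$. We pick one at random and run Algorithm~\ref{alg:main}. The target is output with probability $(\omega/k)^{O(k/\e)}$, and we repeat and test as before.
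\end{proof}

\section{Sampling}

\subsection{Balanced Clusters}\label{sec:bal}

The algorithm cannot test stability, because it does not know $\mu$. It makes random moves instead. A violation of (S1) or (S2) gives a good chance of reducing the error, and Proposition~\ref{prop:key} limits the number of reductions needed.

\begin{algo}[Perceptron and Lloyd moves]\label{alg:main}
\textbf{Input:} $X,k,\omega,\e,\tau$.
\begin{enumerate}
\item For each $j\in[k]$, let $b_j$ be the mean of $\lceil800/\e\rceil$ independent uniform points of $X$. Compute the scales $\rho(x)$ from $b$, and set $c\leftarrow b$.
\item Put $\tilde D_j=\min\{\tau,\min_{l\ne j}\norm{b_j-b_l}\}$. Let $\mathcal R$ be the set of powers of two in $\bigcup_j[\e\tilde D_j/200,\ 40\tilde D_j/\e]$.
\item For each $R\in\mathcal R$ in decreasing order, run \emph{stage $R$}. While a fair coin shows heads, pick $j\in[k]$ uniformly and make one of the following moves, each with probability $1/2$.
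\begin{enumerate}
\item \emph{Perceptron move.} Draw $x$ from $\pi_R$, a uniform sign, and an integer $\ell\ge1$ with probability $2^{-\ell}$. Set $c_j\leftarrow c_j\pm\ell\kappa R\,u_j(x)$.
\item \emph{Lloyd move.} Set $c_j\leftarrow c_j+\kappa R\,G_j/\norm{G_j}$.
\end{enumerate}
\item Output $V_0(c),\dots,V_k(c)$.
\end{enumerate}
The vectors $u_j(x)$ and $G_j$ refer to the current $c$. The run is abandoned after $Ak/\e$ moves, where $A$ is a sufficiently large absolute constant.
\end{algo}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
There are $O(k\log(2/\e))$ stages and $O(k/\e)$ moves. Starting a stage or making a move takes time $O(knd)$, which gives the running time.

Fix the target partition. By balance and Proposition~\ref{prop:geom}(b), the tuple $b$ is close with probability at least $\bigl(\frac12(\omega/k)^{\lceil800/\e\rceil}\bigr)^k$. Condition on a close $b$. Then $0.9D_j\le\tilde D_j\le1.1D_j$.

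\paragraph{Good decisions.}
A \emph{decision} is a coin toss together with the move that follows it, if any. For each state $(R,c)$ we specify the good decisions and assign them a weight.

If $c$ is $R$-stable, the good decision is to end the stage, and it has weight $1$. Otherwise fix one violated condition, for some unsettled $j$.
\begin{itemize}
\item If it is (S2), the good decision is the Lloyd move on $j$, with weight $\ell=1$.
\item If it is (S1) for the integer $\ell$, the good decisions are the perceptron moves on $j$ that use this $\ell$, a point with $y_j(x)\ge\ell$, and the sign of $\ip{u_j(x),e_j}$. They have weight $\ell$.
\end{itemize}
In a state of weight $\ell$, the decision is good with probability at least $\theta^\ell/(8k2^\ell)\ge(\theta/(16k))^\ell$.

A good move adds $\ell\eta u$ to $c_j$, where $u$ is a unit vector with $\ip{u,e_j}\ge\ell\eta$. It therefore decreases $\norm{e_j}^2$ by at least $\ell^2\eta^2$. In particular, good moves preserve closeness and accuracy, and settled indices stay settled.

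\paragraph{Correctness.}
Consider a run in which every decision is good, ignoring the limit on the number of moves for now. Insert an empty stage for each power of two outside $\mathcal R$. We claim that $c$ is $R$-accurate throughout stage $R$ and $R$-stable at its end.

Accuracy is clear for all large $R$. Suppose that $c$ is $R$-accurate and that an unsettled $j$ violates (S1) or (S2). Then
\[
\kappa R\le\norm{e_j}\le D_j/20\qquad\text{and}\qquad\e D_j/200<\norm{e_j}\le R/2,
\]
so
\begin{equation}\label{eq:window}
\e D_j/100\le R\le30D_j/\e .
\end{equation}
This implies $R\in\mathcal R$. Thus an accurate tuple is automatically stable in an inserted stage, and the other stages end only at stable tuples. Proposition~\ref{prop:key} now gives accuracy for the next stage, which proves the claim.

The final tuple is $R$-accurate for arbitrarily small $R$, so every index is settled. By Lemma~\ref{lem:wrong}, the output is the target.

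\paragraph{Success probability.}
Apply Proposition~\ref{prop:key} at the end of stage $2R$. It shows that the moves on $j$ in stage $R$ have total weight at most
\[
\frac{(2\kappa R)^2(1+8m_j(2R)/\kappa)}{(\kappa R)^2}=4+\frac{32\,m_j(2R)}\kappa .
\]
By \eqref{eq:window}, such moves occur in only $O(\log(2/\e))$ stages. By \eqref{eq:sum}, their total weight is at most $O(\log(2/\e))+256/\kappa=O(1/\e)$. Including the decisions that end stages, every good run has weight at most some $W=O(k/\e)$. For large $A$ it is not abandoned.

The weight of the next good decision is determined by the current state. Induction on the remaining weight therefore shows that all decisions are good with probability at least $(\theta/(16k))^W$. Since $k/\omega\ge2$, the overall success probability is $(\omega/k)^{O(k/\e)}$.
\end{proof}

\subsection{Unbalanced Clusters above the Threshold}\label{sec:unbal}

We now prove Theorem~\ref{thm:unbal}. Since outputs can be tested, we may assume $\alpha=\as+3\delta\le2$. Then $\delta<0.15$. Put
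\[
a=\as+\delta,\qquad\zeta=\delta/12,\qquad\xi=\delta/60 .
\]
Note that $a>3/2$ and $a^2-a^{-2}\ge2+3\delta$. In this section $\tau=\infty$.

\begin{lemma}\label{lem:perturb}
Let $1\le\lambda\le2$, $\mu\ne\mu'$ and $\lambda\norm{x-\mu}\le\norm{x-\mu'}$. If $c$ and $c'$ are within $\zeta\norm{\mu-\mu'}$ of $\mu$ and $\mu'$ respectively, then $x\ne c'$ and $(\lambda-\delta)\norm{x-c}\le\norm{x-c'}$.
\end{lemma}
\begin{proof}
Let $s=\norm{x-\mu'}\ge\norm{\mu-\mu'}/2$. Then $\norm{x-c'}\ge(1-2\zeta)s$ and $\norm{x-c}\le(1/\lambda+2\zeta)s$. Finally, $(\lambda-12\zeta)(1/\lambda+2\zeta)\le1+4\zeta-6\zeta$.
\end{proof}

Suppose that the centers of the largest clusters are known approximately. The next cluster may be too small to hit by uniform sampling. We will construct a set that contains a fixed fraction of it, and in which every point of a larger cluster also gives a direction of progress. Such a set exists because $a^2-a^{-2}>2$.

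\begin{algo}[The next center]\label{alg:next}
\textbf{Input:} $X$, points $c_1,\dots,c_{j-1}$, and $R>0$. Write $\Delta(p)=\min_{i<j}\norm{p-c_i}$.
\begin{enumerate}
\item Let $c$ be a uniformly chosen $c_i$.
\item While a fair coin shows heads, and at most $400/\xi^2$ times, do the following.
\begin{enumerate}
\item With probability $1/2$, let $p$ be a uniformly chosen $c_i$. Otherwise pick a uniform multiple $h$ of $\delta R^2/4$ in $[0,8R^2]$, and let $p$ be a uniform point of
\[
T_h=\{x\in X:\ \norm{x-c}\le6R,\ \ a^2\Delta(x)^2-\norm{x-c}^2\ge h\}.
\]
\item Set $c\leftarrow c\pm\frac{\xi R}{10}\cdot\frac{p-c}{\norm{p-c}}$, with a uniform sign.
\end{enumerate}
\item Output the mean of $\lceil4/\zeta^2\rceil$ independent uniform points of $U=\{x\in X:\norm{x-c}<\Delta(x)\}$.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:next}
Let $C_1,\dots,C_g$, where $2\le g\le k$, be a clustering with margin $(a+\delta-1,\infty)$ and $|C_1|\ge\dots\ge|C_g|$. Let $2\le j\le g$. Suppose that $\norm{c_i-\mu_i}\le\zeta D_i$ for $i<j$, and that $R\le\Delta(\mu_j)\le2R$. Then Algorithm~\ref{alg:next} outputs a point within $\zeta D_j$ of $\mu_j$ with probability $(\delta/k)^{O(1/\delta^2)}$. Its running time is $O(knd/\delta^2)$.
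\end{proposition}
\begin{proof}
The running time is immediate. Rescale so that $\Delta(\mu_j)=1$, and hence $1/2\le R\le1$. Let $K=C_1\cup\dots\cup C_{j-1}$. Lemma~\ref{lem:perturb} gives
\begin{equation}\label{eq:two}
a\norm{x-\mu_j}\le\Delta(x)\quad(x\in C_j),\qquad a\Delta(y)\le\norm{y-\mu_j}\quad(y\in K).
\end{equation}
Since $\Delta$ is $1$-Lipschitz and $a>3/2$, it follows that
\begin{equation}\label{eq:sizes}
\norm{x-\mu_j}\le2\ \text{ and }\ \tfrac12\le\Delta(x)\le3\quad(x\in C_j),\qquad\norm{y-\mu_j}\ge\tfrac12\quad(y\in K).
\end{equation}
Write $e=\mu_j-c$. With probability at least $1/k$, Step 1 gives $\norm e=1$. Put $t(p)=\ip{p-c,e}/\norm e$, and call $p\ne c$ \emph{useful} if $|t(p)|\ge\xi\norm{p-c}$.

\begin{claim}\label{claim:useful}
If $1/10<\norm e\le1$, then Step 2(a) picks a useful point with probability $\Omega(\delta^2/k)$.
\end{claim}

We prove the claim below. A useful point with the correct sign decreases $\norm e^2$ by at least $(\xi R/10)^2\ge\xi^2/400$. Hence, with probability $(\delta/k)^{O(1/\delta^2)}$, Step 2 ends with $\norm e\le1/10$. In that case \eqref{eq:two} and \eqref{eq:sizes} give, for $x\in C_j$ and $y\in K$,
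\[
\norm{x-c}\le\left(\tfrac23+\tfrac15\right)\Delta(x)<\Delta(x),\qquad\norm{y-c}\ge\tfrac45\norm{y-\mu_j}>\Delta(y).
\]
So $C_j\subseteq U\subseteq X\setminus K$, and $|U|\le k|C_j|$. All samples in Step 3 lie in $C_j$ with probability $k^{-O(1/\delta^2)}$. Proposition~\ref{prop:geom}(b) with $\e=1/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:useful}]
The claim is clear if some $c_i$ is useful, so assume that none is. Let
\[
S=\{x\in C_j:t(x)\ge\norm e-\xi\}.
\]
On $C_j$, the quantity $t(x)-\norm e$ has mean zero and is at most $2$. Thus $|S|\ge\xi|C_j|/3$. Every $x\in S$ is useful, because $\norm{x-c}\le3$ and $t(x)\ge1/10-\xi\ge3\xi$.

For any point $p$, expanding the square gives
\begin{equation}\label{eq:psi}
\psi(p):=a^2\Delta(p)^2-\norm{p-c}^2=\norm e^2+a^2\Delta(p)^2-\norm{p-\mu_j}^2-2t(p)\norm e .
\end{equation}
Let $x\in S$, and let $c_i$ attain $\Delta(x)$. Then $\norm{c_i-c}\le6$, and $c_i$ is not useful, so
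\[
\Delta(x)\ge t(x)-t(c_i)\ge t(x)-6\xi .
\]
Hence $t(x)$ and $\norm e$ are both at most $\Delta(x)+7\xi\le(1+14\xi)\Delta(x)$. Since $2(1+14\xi)^2\le2+\delta$, equations \eqref{eq:two}--\eqref{eq:psi} give
\[
\psi(x)-\norm e^2\ge(a^2-a^{-2}-2-\delta)\,\Delta(x)^2\ge\delta/2 .
\]

With probability $\Omega(\delta)$, the threshold $h$ lies in $[\norm e^2+\delta/4,\ \norm e^2+\delta/2]$. Then $S\subseteq T_h$. For $y\in T_h\cap K$, equations \eqref{eq:two} and \eqref{eq:psi} give $-2t(y)\norm e\ge\delta/4$. So $|t(y)|\ge\delta/8\ge6\xi$, and $y$ is useful.

The points of $T_h$ that are not useful therefore lie outside $K$, and there are at most $k|C_j|$ of them. A uniform point of $T_h$ is useful with probability at least $|S|/(|S|+k|C_j|)\ge\xi/(4k)$.
\end{proof}

It remains to supply $R$. We do this by merging clusters whose means are very close and separating them in a recursive call.

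\begin{proof}[Proof of Theorem~\ref{thm:unbal}]
Fix an $\alpha$-center proximal clustering, and let $\Lambda$ be the largest distance between its means. Every point is within $\Lambda/(\alpha-1)\le2\Lambda$ of its own mean. Pick $x_0\in X$ and compute $L=\max_x\norm{x-x_0}$. Then $L\le5\Lambda$, and $X$ has diameter at most $2L$.

For some $s\in\{0,\dots,k^2\}$, no distance between means lies in $(\zeta r,r)$, where $r=\zeta^s\Lambda$. Since $2\zeta<1$, being at distance at most $\zeta r$ is an equivalence relation on the means. It has $g\ge2$ classes. Merge the clusters in each class. A merged mean is within $\zeta r$ of every mean in its class. So the merged means are at least $r/2$ apart, and by Lemma~\ref{lem:perturb} the merged clustering has margin $(a+\delta-1,\infty)$.

Let $\mu_j$ and $D_j$ now refer to the merged clusters, in decreasing order of size. We look for points $c_j$ within $\zeta D_j$ of $\mu_j$. For $c_1$, take the mean of $\lceil4/\zeta^2\rceil$ uniform points of $X$. By Proposition~\ref{prop:geom}(b), this succeeds with probability $k^{-O(1/\delta^2)}$. Suppose that $c_1,\dots,c_{j-1}$ have been found. They lie in the convex hull of $X$, so
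\[
\zeta^{k^2}L/20\le r/4\le\Delta(\mu_j)\le2L .
\]
Thus one of $O(k^2\log(1/\delta))$ known numbers of the form $2^{-i}L$ is a valid $R$. We pick one at random and apply Proposition~\ref{prop:next}. When all $g$ centers have been found, Lemma~\ref{lem:perturb} shows that assigning points to their nearest centers recovers the merged clusters exactly.

Each merged cluster is itself partitioned into $\alpha$-center proximal clusters, and we recurse on those with at least two parts. In each call we guess $g$ and the number of parts of each merged cluster, correctly with probability at least $k^{-g-1}$. The values of $g$ sum to at most $2k$ over all calls. The target is therefore output with probability $(\delta/k)^{O(k/\delta^2)}$, in time $O(k^2nd/\delta^2)$. We repeat and test as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounds}

We use the following consequence of ETH \cite{IPZ}: for some $c_0>0$, no bounded-error algorithm decides $3$-colorability of $\nu$-vertex graphs in time $O(2^{c_0\nu})$.

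\subsection{Hardness without Balance}

For $k,\alpha$ as in Theorem~\ref{thm:clique}, put
\[
m=\max\left\{1,\left\lfloor\frac1{\alpha^2-1}\right\rfloor\right\},\qquad q=\begin{cases}(k-1)m&\text{if }\alpha\le\sqrt2,\\ k-2&\text{if }\sqrt2<\alpha\le\as.\end{cases}
\]
In both cases $q=\Theta(k/(\alpha-1))$. Say that a clustering has \emph{slack} $\beta$ if $\norm{x-\mu_j}^2-\alpha^2\norm{x-\mu_i}^2\ge\beta$ whenever $x\in C_i$ and $j\ne i$. We begin with two configurations whose center proximal clusterings can be described explicitly.

\begin{lemma}\label{lem:simplex}
Let $\alpha\le\sqrt2$ and $N\ge km$, and let $X$ consist of $N$ orthonormal vectors. Every clustering with $k-1$ clusters of size $m$ has slack $1/N$. If $N\ge N_0(k,\alpha)$, every clustering with slack $-1/N$ has $k-1$ clusters of size at most $m$.
\end{lemma}
\begin{proof}
Let $s_i=|C_i|$. A point of $C_i$ has squared distance $1-1/s_i$ to $\mu_i$ and $1+1/s_j$ to any other $\mu_j$. Since $\alpha^2\le1+1/m$, we have $\alpha^2(1-1/m)\le1$ and $\alpha^2(1-1/s_i)\le1+1/m-1/N$. This proves the first statement.

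For the second, a point of the largest cluster gives $1+1/s_j\ge\alpha^2(1-k/N)-1/N$ for every other cluster $C_j$. Since $\alpha^2>1+1/(m+1)$, this forces $s_j\le m$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:prism}
Let $\sqrt2<\alpha\le\as$, $N\ge k\ge3$ and $t=1/\as$. Let $X$ consist of the $2N$ points $v^\pm=(\pm t,u_v)$, where $u_1,\dots,u_N$ are orthonormal. For $S\subseteq[N]$ of size $k-2$, let $\mathcal C_S$ be the clustering with clusters
\[
\{v^+,v^-\}\ \ (v\in S),\qquad\{v^+:v\notin S\},\qquad\{v^-:v\notin S\}.
\]
Every $\mathcal C_S$ has slack $1/N$. If $N\ge N_0(k,\alpha)$, every clustering with slack $-1/N$ is some $\mathcal C_S$.
\end{lemma}
\begin{proof}
Note that $t^2=\sqrt2-1$ and $t^2+2=\as^2$. Put $s=N-k+2$. A point in a pair $\{v^+,v^-\}$ has squared distance $t^2\le1/\alpha^2$ to its own mean, and at least $1+1/s$ to the others. Any other point has squared distance $1-1/s$ to its own mean, $\as^2$ to the mean of a pair, and $4t^2+1-1/s$ to the remaining mean. As $4t^2>\sqrt2$, the slack is at least $1/s$ in each case.

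Now consider a clustering with slack $-1/N$, and let $N\to\infty$ with $k,\alpha$ fixed. Write the mean of a cluster $C$ as $(p_C,w_C)$. In the basis $(u_v)$, the vector $w_C$ has nonnegative entries that sum to $1$ and are at most $2/|C|$. The squared distance from $v^\pm$ to this mean is
\begin{equation}\label{eq:prism}
(\pm t-p_C)^2+1+\norm{w_C}^2-2\ip{w_C,u_v}.
\end{equation}
Let $P$ be a cluster with at least $N/k$ plus points, and $Q$ one with at least $N/k$ minus points. For $C\in\{P,Q\}$, the value \eqref{eq:prism} is $(\pm t-p_C)^2+1+o(1)$, uniformly in $v$.

Let $C\notin\{P,Q\}$, and assume by symmetry that $p_C\ge0$. The slack inequality at a plus point of $P$ gives
\[
(t-p_C)^2+\norm{w_C}^2\ge\alpha^2-1-o(1)>1 .
\]
For a singleton, the left side equals $1$. For any other cluster that is not a pair $\{v^+,v^-\}$, we have $\norm{w_C}^2\le5/9$: the bound is $1/2$ for size two, $5/9$ for size three, and $2/|C|$ in general. The left side is then at most $t^2+5/9<1$. So every cluster other than $P$ and $Q$ is a pair $\{v^+,v^-\}$. There is at least one, since $k\ge3$.

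If $P=Q$, then $p_P=0$. Comparing a point of $P$ with the mean of a pair gives $t^2+2\ge\alpha^2(t^2+1)-o(1)$, which is false. So $P\ne Q$. The squared distances from a plus point to the means of $P$ and $Q$ are at least $1-o(1)$ and, up to $o(1)$, do not depend on the point. Hence $P$ and $Q$ cannot both contain plus points. The same holds for minus points, so the clustering is some $\mathcal C_S$.
\end{proof}

\begin{lemma}\label{lem:clique}
Deciding whether a $\nu$-vertex graph has a $q$-clique reduces, in time $O_{k,\alpha}(\nu^{O(1)})$, to finding an optimal $\alpha$-center proximal $k$-means clustering of $n=O_{k,\alpha}(\nu^2)$ points in dimension $O(n^2)$. The coordinates are integers with $O(\log n)$ bits.
\end{lemma}
\begin{proof}
We may assume $q\ge3$. First make the graph regular. Take $2\nu$ disjoint copies of it and, for each vertex $v$, add a $(\nu-\deg v)$-regular bipartite graph on the $2\nu$ copies of $v$. No new edge lies in a triangle. Taking $O_{k,\alpha}(1)$ copies of the result gives a $\nu$-regular graph $H$ on $[N]$, where $N\ge10q(\nu+q)$ and $N$ is sufficiently large in terms of $k$ and $\alpha$. It has a $q$-clique exactly when the input graph does. Let $E(C)$ denote the number of edges of $H$ inside $C$.

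Let $\chi_v$ be the indicator vector of the edges at $v$, and let $\be_v$ be a standard basis vector of $\R^N$. Put
\[
\lambda=\frac1{N^6+\nu},\qquad u_v=\sqrt\lambda\,(N^3\be_v,\chi_v).
\]
These are unit vectors. Their inner product is $\lambda$ for adjacent vertices and $0$ for other distinct vertices. The cost of a cluster $\{u_v:v\in C\}$ is therefore
\begin{equation}\label{eq:cost}
|C|-1-2\lambda E(C)/|C| .
\end{equation}
Use these vectors in place of the orthonormal ones in Lemma~\ref{lem:simplex} or Lemma~\ref{lem:prism}. In the latter, round $t$ to the nearest multiple of $\sqrt\lambda$. Dividing by $\sqrt\lambda$ makes all coordinates integers; we analyze the instance before this scaling.

All inner products, and hence all squared distances from points to means, have changed by $O(N^{-3})$. So a clustering with slack $1/N$ in the original configuration is $\alpha$-center proximal in the new one. Conversely, an $\alpha$-center proximal clustering of the new one has slack $-1/N$ in the original.

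\paragraph{Case $\alpha\le\sqrt2$.}
Take an $\alpha$-center proximal clustering. Let $S$ be the union of its $k-1$ small clusters, so that $s=|S|\le q$. By regularity, $2E([N]\setminus S)=N\nu-2\nu s+2E(S)$. By \eqref{eq:cost}, the cost is $N-k-\lambda\sum_j2E(C_j)/|C_j|$, and
\[
\sum_j\frac{2E(C_j)}{|C_j|}\le F(s):=s-k+1+\nu-\frac{s(\nu-s+1)}{N-s},
\]
with equality exactly when $S$ is a clique. The last fraction has absolute value below $1/2$, so $F(s)<F(q)$ for $s<q$. Conversely, every $q$-set $S$ arises from an $\alpha$-center proximal clustering. Hence the optimal cost is at most $N-k-\lambda F(q)$ exactly when $H$ has a $q$-clique.

\paragraph{Case $\alpha>\sqrt2$.}
The $\alpha$-center proximal clusterings are exactly the $\mathcal C_S$ with $|S|=q$. By \eqref{eq:cost} and regularity, the cost of $\mathcal C_S$ is a constant minus $4\lambda E(S)/(N-q)$. So an optimal $S$ is a $q$-clique if there is one.
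\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Clique is W[1]-hard, and adding universal vertices makes the clique size a multiple of $m$. So (i) follows from Lemma~\ref{lem:clique}.

For (ii), split the vertices of a $\nu$-vertex graph into $q$ nearly equal groups. Form a graph whose vertices are the proper $3$-colorings of the groups, with edges between compatible colorings of different groups. It has at most $q3^{\lceil\nu/q\rceil}$ vertices, and it has a $q$-clique exactly when the original graph is $3$-colorable. By Lemma~\ref{lem:clique}, an algorithm with running time $O(n^{ck/(\alpha-1)})$, where $ck/(\alpha-1)\ge1$, decides this in time $O_{k,\alpha}(2^{O(c\nu)})$. For small $c$, this contradicts ETH.
\end{proof}

\subsection{Hardness with Equal Cluster Sizes}

Here heavy points determine the means. Each forbidden configuration is excluded by a light point that would be equally far from its two nearest means.

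\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $k\ge4$ and $1<\alpha\le1.004$. In this proof put $m=\lfloor1/(100(\alpha^2-1))\rfloor\ge1$, so that
\[
\frac1{200m}\le\alpha^2-1\le\frac1{100m}.
\]
We pass through an \emph{assignment problem}. It asks for a partition of $km$ items into sets $I_1,\dots,I_k$ of size $m$, subject to constraints of the form ``not both $a\in I_i$ and $b\in I_j$''. Here $a\ne b$ are items, and $i=j$ is allowed.

\paragraph{From coloring to assignment.}
Put $h=\lfloor k/2\rfloor$, and consider a graph on
\[
\nu=mh\lfloor\log_3(h+1)\rfloor=\Theta\left(\frac{k\log k}{\alpha-1}\right)
\]
vertices. Split the vertices into $mh$ equal groups and identify the groups with $mh$ of the items. For each group, fix a surjection from the symbols $[h+1]$ onto its $3$-colorings. Given a nondecreasing map $\sigma:[k]\to[h+1]$, placing a group in $I_i$ colors it according to the symbol $\sigma(i)$. Forbid every placement of two groups that colors their union improperly.

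A solution gives a proper coloring. Conversely, encode a proper coloring by symbols, with symbol $s$ used by $p_s$ groups. These groups fit into $\lceil p_s/m\rceil$ sets, and $\sum_s\lceil p_s/m\rceil\le2h\le k$. Filling the sets with the remaining items gives a solution for some $\sigma$. There are at most $4^k$ choices of $\sigma$.

\paragraph{From assignment to clustering.}
Take orthonormal vectors $\bff_1,\dots,\bff_k$ and $\be_1,\dots,\be_{km}$, and write $\mathbf 1_I=\sum_{a\in I}\be_a$. Represent each constraint by a triple $(i,j,w)$ with $i\ne j$:
\begin{itemize}
\item to forbid $a\in I_i$ and $b\in I_j$ with $i\neq j$, take $w=\be_b-\be_a$;
\item to forbid $a,b\in I_j$, take any $i\ne j$ and $w=\be_a+\be_b$.
\end{itemize}
The integer $\ip{w,\mathbf 1_{I_j}-\mathbf 1_{I_i}}$ is at most $2$, and it equals $2$ exactly when the constraint is violated.

Let $T$ be one more than the number of constraints, and let $T_i$ be the number of triples with first entry $i$. Let $W=BTm$ for a large integer constant $B$. The instance consists of
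\begin{itemize}
\item $2mW+T-T_i$ copies of the \emph{anchor} $\frac32\bff_i$, for each $i$;
\item $W$ copies of $\be_a$, for each item $a$;
\item one \emph{checker} $\left(1+\frac2{3m}\right)\bff_i+\bff_j+w$, for each triple.
\end{itemize}
Thus $n=k(3mW+T)=\mathrm{poly}(km)$.

For a partition $I_1,\dots,I_k$ into sets of size $m$, define the ideal means $\bar\mu_i=\bff_i+\mathbf 1_{I_i}/(3m)$. They have equal norms, so
\[
\norm{x-\bar\mu_l}^2-\norm{x-\bar\mu_i}^2=2\ip{x,\bar\mu_i-\bar\mu_l}.
\]
For $l\ne i$, this difference is $3$ at anchor $i$ and $2/(3m)$ at an item of $I_i$. At the checker of $(i,j,w)$ it is at least $2$ for $l\notin\{i,j\}$, and for $l=j$ it equals
\[
\frac2{3m}\left(2-\ip{w,\mathbf 1_{I_j}-\mathbf 1_{I_i}}\right).
\]
All squared distances from points to ideal means are at most $16$.

\paragraph{Completeness.}
Given a solution, let $C_i$ contain the copies of anchor $i$, the copies of the items in $I_i$, and the checkers with first entry $i$. The clusters have equal sizes. With respect to the ideal means, the slack is at least $2/(3m)-16(\alpha^2-1)\ge1/(2m)$. The true means differ from the ideal ones by $O(T/W)=O(1/(Bm))$. For large $B$, the clustering is $\alpha$-center proximal.

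\paragraph{Soundness.}
Take a $1$-balanced $\alpha$-center proximal clustering. Identical points lie in the same cluster, and each cluster has $3mW+T$ points. Since $T<W$, no cluster contains two anchors, so each contains exactly one. Then no cluster contains more than $m$ items, so each contains exactly $m$. This defines a partition $I_1,\dots,I_k$, and the true means are again within $O(1/(Bm))$ of the ideal ones.

If a constraint is violated, its checker has the same distance, at least $1$, to its two nearest ideal means. The ratio of its squared distances to the two nearest true means is then $1+O(1/(Bm))<\alpha^2$. This is a contradiction.

\medskip
An algorithm as in the theorem would therefore decide $3$-colorability in time $4^kk^{o(km)}\mathrm{poly}(km)=2^{o(\nu)}$, including the repetitions needed to reduce its error. This applies whenever $km\to\infty$, and in particular when $k$ or $\alpha$ is fixed. Graphs of other sizes are padded with isolated vertices.
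\end{proof}

\subsection{On the Number of Center Proximal Clusterings}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $m$ and $q$ be as defined before Lemma~\ref{lem:simplex}. We give two instances.

The first is the example of \cite{BJK,DLS}: take $2mk$ orthonormal vectors. Since $(2m+1)/(2m-1)>\alpha^2$, every partition into $k$ equal clusters is $\alpha$-center proximal and $\omega$-balanced. The number of these partitions is $A_1\ge(k!)^{2m-1}\ge k^{km/2}$.

For the second, suppose first that $\alpha\le\sqrt2$. Use Lemma~\ref{lem:simplex} with $N=\lfloor km/\omega\rfloor$. The clusterings in its first statement have all clusters of size at least $m\ge\omega n/k$. If $\alpha>\sqrt2$, use Lemma~\ref{lem:prism} with $N=\lfloor k/\omega\rfloor$. The clusterings $\mathcal C_S$ have all clusters of size at least $2\ge\omega n/k$. In both cases $N\ge q/\omega$. Each $q$-subset of $[N]$ gives an $\omega$-balanced $\alpha$-center proximal clustering, and each clustering arises from at most $k$ subsets. So their number is $A_2\ge\binom Nq/k\ge\omega^{-q}/k$.

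Since $A_1\ge k$,
\[
\max\{A_1,A_2\}\ge(A_1^2A_2)^{1/3}\ge\left(k^{km/2}\,\omega^{-q}\right)^{1/3}=(k/\omega)^{\Omega(k/(\alpha-1))}.\qedhere
\]
\end{proof}

\end{document}
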